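# A short proof of the Ivanov–Lopushanski theorem on curves in proximally smooth sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Lopushanski gave a bisection algorithm that joins two nearby points of a proximally smooth set in a Banach space by a curve in the set. By two separate arguments they bounded the length of the curve and confined it to a thin double cone. We prove both theorems, for the same algorithm and under the same hypotheses, from one estimate: the curve differs from the affinely parametrized chord by a map with small Lipschitz constant. Apart from elementary facts, the proof uses only Ekeland's variational principle.

## 1. Introduction

Let $X$ be a real Banach space, and let $B(c,r)$ denote a closed ball. The modulus of smoothness of $X$ is
$$
\rho(t)=\sup\Big\{\tfrac12\big(\|x+ty\|+\|x-ty\|\big)-1:\ \|x\|=\|y\|=1\Big\}.
$$
It is convex and nonnegative, and $\rho(0)=0$. Hence $\rho(t)$ and $\omega(t)=\rho(t)/t$ are nondecreasing for $t>0$, and
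$$
\|x+y\|+\|x-y\|\le 2\|x\|\,(1+\rho(t))\qquad\text{whenever }\|y\|\le t\|x\|. \tag{1}
$$

A closed set $A\subset X$ is *proximally smooth with constant $R$* if the function $d(x)=\operatorname{dist}(x,A)$ is continuously (Fréchet) differentiable on $\{0<d<R\}$.

Let $a\ne b$ be points of $A$ with midpoint $m$, and let $p$ be a norm-one functional with $p(b-a)=\|b-a\|$. A *slice-projection* for the chord $[a,b]$ is a point $z\in A$ that is a nearest point of $A$ to some $x\in[a,b]$ and satisfies $p(z)=p(m)$.

**The algorithm** [IL]. Given distinct $x_0,x_1\in A$, put $f(0)=x_0$ and $f(1)=x_1$. For $n=0,1,\dots$ and $0\le j<2^n$, let $f\big(\frac{2j+1}{2^{n+1}}\big)$ be any slice-projection for the *level-$n$ chord* $\big[f(\frac{j}{2^n}),f(\frac{j+1}{2^n})\big]$. Then extend $f$ to $[0,1]$ by continuity.

**Theorem.** *Let $X$ be uniformly convex, with $\rho(t)\le Kt^s$ for all $t\geq 0$, where $1<s\le2$. Put*
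$$
M=\frac{4K}{1-(3/4)^{s-1}},\qquad C=e^M-1.
$$
*Let $A\subset X$ be proximally smooth with constant $R$, and let $x_0,x_1\in A$ be distinct. Write $\ell=\|x_1-x_0\|$ and $\tau=\ell/R$, and assume*
$$
\tau\le1,\qquad \omega(\tau)\le\tfrac18. \tag{2}
$$
*Put $\varepsilon=\exp(M\tau^{s-1})-1$, so that $\varepsilon\le C\tau^{s-1}$ by convexity. Then the algorithm is well defined. For every choice of slice-projections, it returns a curve $f:[0,1]\to A$ from $x_0$ to $x_1$ such that:*

**(a)** *$f-f_0$ is $\varepsilon\ell$-Lipschitz, where $f_0(t)=(1-t)x_0+tx_1$;*

**(b)** $\operatorname{length}(f)\le\ell\,(1+2\rho(\varepsilon))\le\ell\,\big(1+2KC^s\,\tau^{s(s-1)}\big)$;

**(c)** *$f([0,1])\subset\operatorname{conv}\big(\{x_0,x_1\}\cup B(\frac{x_0+x_1}2,r)\big)$, where $r=\frac12\varepsilon\ell\le\frac C2\,\ell\,\tau^{s-1}$.*

Parts (b) and (c) give the two main results of [IL], Theorems 1 and 2. Those assert the same bounds, with constants $L$ and $L_I$ depending on $X$, for $\tau$ below a threshold depending on $X$. Our values $L=2KC^s$ and $L_I=C/2$ differ from the ones computed there and are not optimized.

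Condition (2) holds whenever $\tau\le\min\{1,(8K)^{-1/(s-1)}\}$. It also covers the whole explicit range of the algorithm in [IL]: the threshold there is at most $\omega^{-1}(1/8)$, and $\omega(1)\ge\sqrt2-1>1/8$ when $\dim X\ge2$.

### Previous proofs

In a Hilbert space, the sharp length bound $2R\arcsin(\ell/2R)$ is due to G. E. Ivanov [I]. Other proofs are in [ILI] and, for $\mathbb R^n$, in [BLW]. These arguments depend on Euclidean geometry.

In Banach spaces, the only proof I know is the original one. (Comparisons and numbering refer to the arXiv version of [IL].) It has four parts.

1. The distance from a chord to $A$ is bounded using the supporting-ball characterization of proximal smoothness due to Balashov and G. E. Ivanov [BI].
2. The slice-projection is located by a planar construction with tangent lines.
3. The length is estimated through an auxiliary modulus $\zeta_X^+$ for Birkhoff–James orthogonality, and a cited comparison of $\zeta_X^+$ with $\rho$.
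4. The inclusion is proved separately, by two further inductions and a sequence of nested cones.

### What is new

The main simplification is to prove the stronger statement (a), by following the velocity vectors of the approximating polygons instead of their side lengths. This takes only the triangle inequality. Then (c) is immediate, and (b) follows by applying (1) to the curve $f$ and its reflection $2f_0-f$. This replaces parts 3 and 4. Parts 1 and 2 are replaced by two short lemmas proved from the definition of proximal smoothness. No result of [IL] or [BI] is used.

Section 4, which is not needed for the Theorem, records some extensions given by the same proof. It also shows that the exponent $s(s-1)$ is optimal for every $s$.

Several ideas come from earlier work. Lemma 1 is a known argument of Fitzpatrick [F], included for completeness. Moving away from a set at almost unit speed, as in Lemma 2, goes back to Vlasov [V]; see [B] for the use of Ekeland's principle to do so. Comparing successive divided differences is standard in the theory of subdivision schemes [DRS, WD]. Inserting a crude geometric decay of the chords into a convergent product is done in [IL] for lengths.

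We use Ekeland's principle in the following standard form ([E]; [AF, Theorem 3.3.1]).

> Let $B$ be a closed subset of a Banach space, and let $F:B\to\mathbb R$ be continuous and bounded above. For every $x\in B$ and $\theta>0$ there is $u\in B$ such that $F(u)\ge F(x)+\theta\|u-x\|$, and $F(y)\le F(u)+\theta\|y-u\|$ for all $y\in B$.

## 2. One bisection step

In Sections 2 and 3, $X$ and $A$ are as in the Theorem. We rescale so that $R=1$, and hence $\tau=\ell$.

**Lemma 1.** *If $0<d(x)<1$, then $\|d'(x)\|=1$. Every $x$ with $d(x)<1$ has a unique nearest point $P(x)\in A$, and $P$ is continuous on $\{d<1\}$.*

*Proof.* Let $0<d(x)<1$ and $q=d'(x)$. Since $d$ is $1$-Lipschitz, $\|q\|\le1$. Take any minimizing sequence $a_n\in A$ for $x$, so that $v_n=x-a_n$ satisfies $\|v_n\|\to d(x)$. For $0<t<1$,
$$
d(x)-t\,q(v_n)+o(t)=d(x-tv_n)\le(1-t)\|v_n\|,
$$
where $o(t)$ is uniform in $n$ because $(v_n)$ is bounded. Letting $n\to\infty$, dividing by $t$, and letting $t\to0$ gives $\liminf q(v_n)\ge d(x)$. Hence $\|q\|=1$, and $\|v_n+v_k\|\to2d(x)$ as $n,k\to\infty$. By uniform convexity, $(v_n)$ is Cauchy.

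Thus every minimizing sequence for $x$ converges, and this is trivially true for $x\in A$ as well. The limit is a nearest point. Interlacing two minimizing sequences shows that they have the same limit $P(x)$. Finally, if $y_n\to x$, then $\|x-P(y_n)\|\le\|x-y_n\|+d(y_n)\to d(x)$, so $P(y_n)\to P(x)$. ∎

**Lemma 2.** *Let $a,b\in A$ have midpoint $m$, with $0<h=\|b-a\|\le1$. Then:*

*(i) $d(x)\le\rho(h)$ for every $x\in[a,b]$;*

*(ii) a slice-projection for $[a,b]$ exists, and every slice-projection $z$ satisfies*
$$
\|z-m\|\le2\rho(h)=2h\,\omega(h). \tag{3}
$$

*Proof.* (i) We may assume $d(x)>0$. Fix $0<\theta<1$ and apply Ekeland's principle to $d$ on the ball $B=B(m,\frac12)$, which contains $[a,b]$. We obtain $u\in B$ with
$$
d(u)\ge d(x)+\theta\|u-x\|,\qquad d(y)\le d(u)+\theta\|y-u\|\quad(y\in B).
$$
If $u$ were interior to $B$, we would have $0<d(u)\le\|u-a\|<1$ and $\|d'(u)\|\le\theta$, contrary to Lemma 1. So $\|u-m\|=\frac12$.

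The point $x'=2m-x$ lies in $[a,b]$, and $\|u-x\|+\|u-x'\|\ge2\|u-m\|=1$. Therefore
$$
d(x)+\theta\ \le\ d(u)+\|u-x'\|\ \le\ \|u-a\|+\|u-b\|\ \le\ 1+\rho(h).
$$
The middle inequality holds because $d(u)$ is at most the smaller of $\|u-a\|$ and $\|u-b\|$, while $\|u-x'\|$ is at most the larger. The last inequality is (1) for the vectors $u-m$ and $(b-a)/2$. Now let $\theta\to1$.

(ii) The function $x\mapsto p(P(x)-m)$ is continuous on $[a,b]$, and equals $-h/2$ at $a$ and $h/2$ at $b$. So it has a zero, and a slice-projection exists. Let $z=P(x)$ be any slice-projection, with $x\in[a,b]$. Since $x-m$ is a multiple of $b-a$,
$$
\|x-m\|=|p(x-m)|=|p(x-z)|\le\|x-z\|=d(x).
$$
Hence $\|z-m\|\le2d(x)\le2\rho(h)$. ∎

## 3. Proof of the Theorem

By (2) and (3), a chord of length $h\in(0,\ell]$ has a slice-projection, and every such point lies within $h/4$ of its midpoint. So the two new chords have lengths in $[h/4,\,3h/4]$. By induction, $f$ is defined at all dyadic points, and the level-$n$ chords have length at most $(3/4)^n\ell$. Put
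$$
\eta_n=4\,\omega\big((3/4)^n\ell\big),\qquad\text{so that}\qquad\sum_{n\ge0}\eta_n\le M\ell^{s-1}. \tag{4}
$$

**Proof of (a).** Let $f_n$ be the piecewise affine map that interpolates $f$ at the points $j/2^n$. Consider a level-$n$ chord $[a,b]$, with midpoint $m$ and chosen slice-projection $z$. On the corresponding parameter interval $f_n'=2^n(b-a)$, and on the two halves of that interval $f_{n+1}'=f_n'\pm2^{n+1}(z-m)$. So (3) gives, at every non-dyadic $t$,
$$
\|f_{n+1}'(t)-f_n'(t)\|\le\eta_n\|f_n'(t)\|.
$$
Put $w_n=\ell+\|f_n'(t)-f_0'(t)\|$. Then $w_0=\ell$ and $\|f_n'(t)\|\le w_n$, so $w_{n+1}\le(1+\eta_n)w_n$. By (4), $w_n\le\ell\exp(\sum_k\eta_k)\le\ell(1+\varepsilon)$. That is,
$$
\|f_n'(t)-f_0'(t)\|\le\varepsilon\ell.
$$

Thus each piecewise affine map $f_n-f_0$ is $\varepsilon\ell$-Lipschitz. Hence so is $f-f_0$ on the dyadic points, and it extends to $[0,1]$ with the same constant. The extended $f$ takes values in $A$ because $A$ is closed.

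For the remaining two parts, write $g=f-f_0$ and $v=x_1-x_0$. Note that $g(0)=g(1)=0$.

**Proof of (b).** Take a partition of $[0,1]$ into intervals of lengths $\delta_i$, and let $g_i$ be the increments of $g$ on them. The increments of $f$ are $\delta_iv+g_i$. By (a), $\|g_i\|\le\varepsilon\|\delta_iv\|$, so (1) gives
$$
\sum_i\|\delta_iv+g_i\|+\sum_i\|\delta_iv-g_i\|\le2\ell\,(1+\rho(\varepsilon)).
$$
The second sum is at least $\|v\|=\ell$, because $\sum_i g_i=0$. So the first is at most $\ell(1+2\rho(\varepsilon))$. Take the supremum over partitions, and use $\rho(\varepsilon)\le K(C\tau^{s-1})^s$.

**Proof of (c).** For $0<t\le\frac12$, part (a) gives $\|g(t)\|\le\varepsilon\ell t=2rt$. Hence
$$
f(t)=(1-2t)\,x_0+2t\left(\frac{x_0+x_1}2+\frac{g(t)}{2t}\right)
$$
is a convex combination of $x_0$ and a point of $B(\frac{x_0+x_1}2,r)$. The case $\frac12\le t<1$ is symmetric. ∎

## 4. Complements

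**Slicing and uniform convexity can be dropped.** Section 3 uses nothing about the new point $z\in A$ except (3). By Lemma 2(i), any $z\in A$ with $\|z-m\|\le2d(m)$ satisfies (3), and such a point always exists. In particular, the ordinary metric projection of the midpoint gives the same bounds as the slice-projection.

Moreover, uniform convexity was not used to prove $\|d'\|=1$ or Lemma 2(i). So, with $z$ chosen in this way, a curve satisfying (a)–(c) exists under (2) in every Banach space with $\rho(t)\le Kt^s$.

**Power type can be weakened.** Suppose only that $\int_0^1\rho(t)\,t^{-2}\,dt<\infty$. By monotonicity of $\omega$,
$$
\sum_{n\ge0}\eta_n\le4\omega(\tau)+\frac4{\log(4/3)}\int_0^\tau\frac{\omega(t)}t\,dt,
$$
which is finite and tends to $0$ with $\tau$. With $\varepsilon=\exp(\sum_n\eta_n)-1$, the same proof gives (a), the length bound $\ell(1+2\rho(\varepsilon))$, and the inclusion with $r=\varepsilon\ell/2$.

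**Points at distance less than $2R$.** Let $X$ and $A$ be as in the Theorem, and let $x_0,x_1\in A$ satisfy $\|x_1-x_0\|<2R$. Then $d<R$ on $[x_0,x_1]$, so $P$ is uniformly continuous there by Lemma 1. Project a sufficiently fine partition of this segment to $A$, and join consecutive distinct points by the Theorem. This gives a rectifiable curve in $A$ from $x_0$ to $x_1$. It recovers Corollary 1.1 of [IL] without the assumption that the modulus of convexity has power type.

**Both exponents are optimal.** This is observed in [IL] for (c), and for (b) when $s=2$. For any $1<s\le2$, take $\mathbb R^2$ with the norm $(|\xi_1|^s+|\xi_2|^s)^{1/s}$. It is uniformly convex, and Clarkson's inequality $\|x+y\|^s+\|x-y\|^s\le2(\|x\|^s+\|y\|^s)$ gives $\rho(t)\le t^s/s$. Its unit sphere $A$ is proximally smooth with constant $1$, since $d(x)=\big|\|x\|-1\big|$.

For $0<h<1$, put $c=(1-h^s)^{1/s}\le1-h^s/2$. The points $x_0=(c,-h)$ and $x_1=(c,h)$ lie in $A$, and $\ell=2h$. Every curve in $A$ joining them passes through $(1,0)$ or $(-1,0)$. It therefore reaches distance at least $h^s/2$ from the chord, and its length is at least
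$$
2\big(h^s+(h^s/2)^s\big)^{1/s}=\ell\,\big(1+2^{-s}h^{s(s-1)}\big)^{1/s}\ge\ell\,\Big(1+\tfrac1{12}(\ell/2)^{s(s-1)}\Big).
$$
Here we used $(1+y)^{1/s}\ge\sqrt{1+y}\ge1+y/3$ for $0\le y\le1$. So no construction can improve the exponent in (b) or in (c).
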